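\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\RR{{\mathbb R}}
\def\tF{\widetilde F}

\begin{document}

\title{Global regulation of scalar conservation laws by integral controllers: the optimal gain bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar conservation law whose inflow is driven by an integral controller acting on the measured outflow. For this loop, exponential stability is known for small compatible data in $H^2$. We prove exponential stability and set-point regulation for all bounded initial data, in the class of entropy solutions, when $k_IL/a\le 3/2$. Here $k_I$ is the gain, $L$ is the length of the domain and $a$ is a lower bound of the characteristic speed. For convex or concave fluxes, $3/2$ can be replaced by an explicit constant $\kappa_c\simeq1.53275$. Both constants are optimal: beyond them, there are fluxes for which a persistent oscillation coexists with a locally stable equilibrium. In the stable range, all shocks disappear in finite time and the convergence then holds in $C^2$.
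\end{abstract}

\section{Introduction}

Scalar conservation laws with a positive characteristic speed describe one-way transport, for example free-flowing road traffic. A basic control task is to hold the outgoing value at a set-point by acting on the incoming one, despite unknown constant disturbances. The usual tool for this task is integral action, whose infinite-dimensional theory goes back to \cite{Poh}.

Trinh, Andrieu and Xu \cite{TAX} proved that an integral controller makes the nonlinear loop locally exponentially stable in $H^2$. Their Lyapunov functional allows gains up to about $0.34\,r/L$, where $r$ is the speed at the equilibrium. Coron and Hayat \cite{CH} extended this result to the optimal local range $k_I<\pi r/(2L)$. Related designs exist for linear hyperbolic systems \cite{TADX} and for the Saint-Venant equations \cite{Hay}. The nonlinear results just cited concern classical solutions with small compatible data. They do not cover a large disturbance, which may create shocks, or a step of the set-point, which breaks the compatibility conditions.

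Stabilization of entropy solutions has been obtained with other feedback laws, in \cite{Per,Bla} for convex scalar laws and in \cite{CEGGP} for $2\times2$ systems. Recently Bastin, Coron and Hayat \cite{BCH} proved global exponential stability in $L^1$ and $L^\infty$ for scalar laws with speeds bounded below, coupled by a static dissipative boundary feedback. Such a feedback contains no integrator and does not reject constant disturbances. We know of no earlier global result for the loop of \cite{TAX,CH}.

Our approach is to view the conservation law as an uncertain delay. For classical solutions, delay representations of quasilinear equations were used in \cite{CN,BK}. The number $3/2$ comes from the theorem of Myshkis \cite{Mys} and Yorke \cite{Yor} on scalar equations with variable delay; see also \cite{LTT}. Lemma~\ref{lem:MY} below is their estimate, and our first counterexample imitates the periodic solution of Myshkis. Their theory does not settle the optimal gain here, because the delay is produced by the solution and cannot be chosen freely. Indeed the value $3/2$ itself, at which asymptotic stability fails for general delays, is stabilizing here, and convex fluxes have a larger threshold.

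The paper makes three contributions: (i) global exponential stability and regulation for entropy solutions, with explicit gain bounds; (ii) the optimality of these bounds, both for general and for convex fluxes; (iii) smoothing of the solution in finite time, which also extends the stability theorem of \cite{CH} to data that are only small in $L^\infty$.

Section~\ref{sec:stat} states the problem and the results. Section~\ref{sec:proof} contains the proofs, treating the linear system first and the nonlinear one next. Section~\ref{sec:num} evaluates the bounds on an example and Section~\ref{sec:conc} concludes.

\section{Statement of the problem and main result}\label{sec:stat}

Let $L>0$, let $\tF\in C^2(\RR)$ be positive, and let $\tilde f$ be a primitive of $\tF$. The input is $\psi(0,t)$ and the output is $y(t)=\psi(L,t)+w_o$. Given a set-point $y_r$, a gain $k_I>0$ and unknown constants $w_o,w_c$, the closed-loop system of \cite{TAX} reads, in conservation form,
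\begin{equation}\label{sys}
\left\{\begin{aligned}
&\psi_t+\tilde f(\psi)_x=0,\qquad x\in(0,L),\ t>0,\\
&\dot\zeta(t)=y(t)-y_r,\qquad \psi(0,t)=-k_I\zeta(t)+w_c,\\
&\psi(\cdot,0)=\psi_0,\qquad \zeta(0)=\zeta_0 .
\end{aligned}\right.
\end{equation}
Its equilibrium is $\psi_\infty=y_r-w_o$, $\zeta_\infty=(w_c-\psi_\infty)/k_I$. The state space is $X=L^\infty(0,L)\times\RR$, with the norm
$$\|(\phi,\xi)\|_X=\max\{\|\phi\|_{L^\infty},\,k_I|\xi|\}.$$

A pair $(\psi,\zeta)$ is an \emph{entropy solution} if, for each $T>0$, the function $\zeta$ is Lipschitz on $[0,T]$, the function $\psi$ is bounded on $(0,L)\times(0,T)$ and lies in $C([0,T];L^1(0,L))\cap C([0,L];L^1(0,T))$, the last two lines of (\ref{sys}) hold almost everywhere, and
$$\partial_t|\psi-c|+\partial_x|\tilde f(\psi)-\tilde f(c)|\le0\qquad\forall\,c\in\RR$$
in distributions. Since $\tilde f$ is increasing, these are the inequalities of Kru\v zkov \cite{Kru}. No compatibility condition is imposed.

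For $\kappa>0$ define
\begin{equation}\label{defE}
E(t)=\sum_{0\le j\le t}\frac{(-\kappa)^j(t-j)^j}{j!},\qquad \rho(\kappa)=\max_{4\le t\le5}E(t).
\end{equation}
By Proposition~\ref{prop:E} below, the equation $\rho(\kappa)=1$ has exactly one root $\kappa_c$ in $(1.532,1.533)$. Numerically, $\kappa_c\simeq1.53275$.

\begin{theorem}\label{thm:main}
Let $(y_r,w_o,w_c)\in\RR^3$ and assume one of the following:
\begin{itemize}
\item[(i)] $\tF\ge a>0$, $\;k_I\le 3a/(2L)$, and $R>0$ is arbitrary;
\item[(ii)] $\tF\ge a>0$, $\;\tF$ is monotone, $\;k_I\le\kappa_c\,a/L$, and $R>0$ is arbitrary;
\item[(iii)] $k_I<\pi\tF(\psi_\infty)/(2L)$, and $R>0$ is small enough.
\end{itemize}
Then there are $M,\omega,T_0>0$ such that, for every $(\psi_0,\zeta_0)\in X$ with $R_0:=\|(\psi_0-\psi_\infty,\zeta_0-\zeta_\infty)\|_X\le R$:
\begin{enumerate}
\item System (\ref{sys}) has a unique entropy solution, defined for all $t\ge0$.
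\item For all $t\ge0$,
$$\|(\psi(\cdot,t)-\psi_\infty,\zeta(t)-\zeta_\infty)\|_X\le Me^{-\omega t}R_0 .$$
\item The function $\psi$ is $C^2$ on $[0,L]\times[T_0,\infty)$, and for $t\ge T_0$
$$|y(t)-y_r|\le\|\psi(\cdot,t)-\psi_\infty\|_{C^2[0,L]}\le Me^{-\omega t}R_0 .$$
\end{enumerate}
If the inequality on $k_I$ in (i) or (ii) is strict, then $M$ and $\omega$ do not depend on $R$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $a>0$, $(y_r,w_o,w_c)\in\RR^3$ and $k_I>3a/(2L)$. There is a bounded $\tF\in C^\infty(\RR)$ with $\tF\ge a$ such that:
\begin{enumerate}
\item $k_I<\pi\tF(\psi_\infty)/(2L)$, so the equilibrium is locally exponentially stable;
\item the solution with $\psi_0\equiv-k_I\zeta_0+w_c=\psi_\infty+1$ satisfies $|y-y_r|\ge1$ on infinitely many disjoint time intervals of equal length.
\end{enumerate}
If $k_I>\kappa_c\,a/L$, then $\tF$ can be taken nondecreasing.
\end{theorem}

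When $\inf\tF=0$, we still obtain an explicit region of attraction, which is as large as desired if the gain is small.

\begin{corollary}\label{cor}
Let $R>0$. Assertions 1)--3) of Theorem~\ref{thm:main} hold whenever
$$k_I<\frac3{2L}\min\{\tF(\sigma):|\sigma-\psi_\infty|\le 5R/2\}.$$
\end{corollary}

\begin{remark}
By Theorems~\ref{thm:main} and \ref{thm:sharp}, a gain regulates every plant with $\tF\ge a$ from every initial state if and only if $k_IL/a\le3/2$. It does so for every such plant with a convex or concave flux if and only if $k_IL/a\le\kappa_c$. The bounds are optimal for these classes. A particular flux, such as a linear one, may tolerate a larger gain.
\end{remark}

\begin{remark}
For compatible data that are small in $H^2$, the local existence theory used in \cite{TAX,CH} (see \cite[Appendix B]{BC}) gives a classical solution on $[0,T_0]$, bounded in $H^2$ by a multiple of the initial norm. This solution is the entropy solution. Hence, for a given equilibrium and gain, case (iii) contains the $H^2$ stability results of \cite{TAX,CH}.
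\end{remark}

\section{Proof of the main result}\label{sec:proof}

Given a reference speed $a>0$, we measure $x$ in units of $L$ and $t$ in units of $L/a$, and we set
$$\phi=\psi-\psi_\infty,\quad u=-k_I(\zeta-\zeta_\infty),\quad F(\sigma)=\frac{\tF(\psi_\infty+\sigma)}a,\quad f(\sigma)=\int_0^\sigma F,\quad\kappa=\frac{k_IL}a .$$
From now on $y$ denotes the regulation error. The system becomes
\begin{align}
&\phi_t+f(\phi)_x=0,\qquad\phi(0,t)=u(t),\qquad y(t)=\phi(1,t),\label{open}\\
&\dot u(t)=-\kappa y(t),\label{ode}
\end{align}
and $R_0=\max\{\|\phi(\cdot,0)\|_{L^\infty},|u(0)|\}$. We write $\sigma^\pm=\max\{\pm\sigma,0\}$. Statements about $y$ and $\dot u$ are meant almost everywhere.

\subsection{Linear hyperbolic system}

If $F\equiv1$, then $\dot u(t)=-\kappa u(t-1)$ for $t>1$. The function $E$ in (\ref{defE}), extended by zero to $t<0$, is the fundamental solution of this equation. Every Lipschitz function $U$ on $[0,S]$, extended by zero to $t<0$, satisfies
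\begin{equation}\label{voc}
U(S)=E(S)U(0)+\int_0^SE(S-t)\,[\dot U(t)+\kappa U(t-1)]\,dt ,
\end{equation}
and $E$ decays exponentially if $0<\kappa<\pi/2$ \cite[Chapter 1 and Appendix]{HVL}.

We have $E=1$ on $[0,1]$ and $E(t)=1-\kappa(t-1)$ on $[1,2]$. For $\kappa\ge1$, the function $E$ decreases on $[1,2+1/\kappa]$ to the value $1/2-\kappa$. The following further properties are proved in the Appendix.

\begin{proposition}\label{prop:E}
Let $\kappa\in[1.532,1.533]$.
\begin{itemize}
\item[(a)] $E$ has a zero $z_0\in(3.6,3.7)$, and $E<0$ on $(1+1/\kappa,z_0)$. It increases on $[2+1/\kappa,z_0+1]$, and $E\le E(z_0+1)=\rho(\kappa)$ on $[2,5.6]$.
\item[(b)] $E<-0.317$ on $[1.86,3.1]$.
\item[(c)] $\rho$ is continuous and strictly increasing on $[1.532,1.533]$, and $\rho(1.532)<1<\rho(1.533)$.
\end{itemize}
\end{proposition}

\subsection{Nonlinear system}

We recall the open-loop theory. For bounded initial and boundary data, (\ref{open}) has a unique bounded entropy solution. It is continuous in $t$ with values in $L^1$ and has strong traces at $x=0$ and $x=1$; see \cite{BLN} and \cite[Theorem ``Open-loop well-posedness'']{BCH}. The trace theorem recalled in \cite{BCH}, applied to subintervals, gives strong traces on both sides of each line $x=\mathrm{const}$. They agree because $f(\phi)$ is weakly continuous in $x$ and $f$ is injective. So the solution is also continuous in $x$ with values in $L^1$.

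For two entropy solutions put $z=(\phi-\hat\phi)^+$ and $G=(f(\phi)-f(\hat\phi))^+$. Then $z_t+G_x\le0$ \cite{Kru}. Integration over a rectangle gives
\begin{equation}\label{rect}
\int_0^1z(x,t)\,dx+\int_0^tG(1,s)\,ds\le\int_0^1z(x,0)\,dx+\int_0^tG(0,s)\,ds ,
\end{equation}
which contains the comparison and maximum principles. Next let $0<A\le B$ and $x/A\le s_1<s_2$, and suppose that $Az\le G\le Bz$ on the trapezoid
$$\{(\xi,s):\ 0<\xi<x,\ \ s_1-(x-\xi)/A<s<s_2-(x-\xi)/B\}.$$
On integrating over it, the slanted sides contribute the nonpositive terms $z-G/A$ and $G/B-z$. Hence
\begin{equation}\label{cone}
\int_{s_1}^{s_2}G(x,s)\,ds\le\int_{s_1-x/A}^{s_2-x/B}G(0,s)\,ds .
\end{equation}
This is Kru\v zkov's cone estimate with $x$ and $t$ exchanged.

\begin{lemma}\label{lem:win}
Let $u$ be continuous and let $0<A\le F\le B$ on an interval containing the values of $\phi$. Then
\begin{equation}\label{win}
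\phi(x,t)\in u([t-x/A,\;t-x/B])\qquad(t>x/A),
\end{equation}
for each $x$ and a.e.\ $t$, and for each $t$ and a.e.\ $x$. In particular, if $F\ge1$ and $0\le\varepsilon\le1/B$, then for $t>1$
\begin{equation}\label{A}
y(t)\in u([t-1,t-\varepsilon]).
\end{equation}
If moreover $F$ is nondecreasing and $\beta=1/F(0)$, then for $t>1$
\begin{align}
y(t)&\le\max_{[t-\beta,t]}u^+,\label{B1}\\
-y(t)&\le\max_{[t-1,t-\beta]}u^-,\label{B2}\\
y(t)&\le\max_{[t-1,t-\beta]}u\qquad\text{if $u<0$ on $[t-1,t]$.}\label{B3}
\end{align}
\end{lemma}

\begin{IEEEproof}
Constants are solutions. If $u<c$ on $[t-x/A,t-x/B]$, then (\ref{cone}) with $\hat\phi=c$ gives $\phi(x,\cdot)\le c$ a.e.\ near $t$. Letting $c$ run over the rationals, and arguing likewise from below, we get (\ref{win}) for each $x$. The version for each $t$ follows from continuity in $t$.

Let $F$ be nondecreasing. For the pair $(\phi,c)$ with $c>0$ we may take $A=1/\beta$ in (\ref{cone}), which gives (\ref{B1}). For the pair $(c,\phi)$ with $c<0$ we may take $A=1$ and $B=1/\beta$, which gives (\ref{B2}). If $u<0$ on $[t-1,t]$, then by (\ref{win}) we have $\phi<0$ on the latter trapezoid for $s_1,s_2$ near $t$. The values $A=1$, $B=1/\beta$ then also apply to $(\phi,c)$ with $c<0$, which gives (\ref{B3}).
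\end{IEEEproof}

The rest of this subsection uses only (\ref{ode}) and (\ref{A})--(\ref{B3}). These relations are invariant under time shifts and under multiplication by positive constants.

\begin{lemma}[Myshkis, Yorke]\label{lem:MY}
Let $\kappa\ge1$, $b>0$ and $0\le h\le b$. Let $u$ be Lipschitz on $[\tau-2,T]$ and satisfy (\ref{ode}), (\ref{A}) on $(\tau-1,T)$. Suppose that $u\ge-b$ on $[\tau-2,\tau]$, $u\ge-h$ on $[\tau-1,\tau]$, $u(\tau)=0$, and $u\ge0$ on $[\tau,T]$. Then
$$-y(t)\le\min\{h,\kappa b(\tau+1-t)^+\}\ \text{ on }(\tau,T),\qquad u(T)\le\kappa h-\frac{h^2}{2b}.$$
The same holds with $(u,y)$ replaced by $(-u,-y)$.
\end{lemma}

\begin{IEEEproof}
By (\ref{A}), $\dot u\le\kappa b$ on $(\tau-1,\tau)$. So $u(\tau-s)\ge-\min\{h,\kappa bs\}$ for $s\in[0,1]$. Using (\ref{A}) again gives the first bound, and integration gives the second.
\end{IEEEproof}

We consider two settings, both with a parameter $\varepsilon\in[0,1]$:
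\begin{itemize}
\item[(G)] $\kappa\in[1,3/2]$ and $\lambda=1$, with the relation (\ref{A});
\item[(M)] $\kappa=\kappa_c$, $\lambda=\kappa_c-1/2$ and $\beta\in(0,1]$, with the relations (\ref{A})--(\ref{B3}).
\end{itemize}
A function $u:I\to[-\lambda,1]$ is called \emph{admissible} on the interval $I$ if it is $1.6$-Lipschitz and $y=-\dot u/\kappa$ satisfies the relations of the setting for a.e.\ $t$ with $[t-1,t]\subset I$. For such $t$ we have $-\kappa\le\dot u\le\kappa\lambda<1.6$. If $u$ is admissible on $[T-2,T]$, then
\begin{equation}\label{Z}
u(T)\in\{1,-\lambda\}\quad\Longrightarrow\quad u\text{ has a zero in }[T-1,T).
\end{equation}
Otherwise (\ref{A}) would make $|u|$ strictly decreasing just before $T$, and $u$ would leave $[-\lambda,1]$.

The next two lemmas show that an admissible function can reach its bound only in a rigid way.

\begin{lemma}\label{lem:G}
In setting (G), let $u$ be admissible on $[T-8,T]$ with $|u(T)|=1$. Then $\kappa=3/2$ and
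\begin{itemize}
\item[(R1)] $u(T-1)=0$ and $u\ne0$ on $(T-1,T]$;
\item[(R2)] there is $t'\in[T-6,T-1]$ with $|u(t')|=1$ and $y=u(t')$ on $(t',t'+1/\kappa)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
By symmetry let $u(T)=1$, and let $\tau\in[T-1,T)$ be the last zero. Lemma~\ref{lem:MY} with $b=h=1$ gives $1\le\kappa-1/2$. So $\kappa=3/2$ and equality holds in that lemma. This means that $T=\tau+1$ and $-y(t)=\min\{1,\kappa(\tau+1-t)\}$ on $(\tau,T)$, and (R1) follows.

In particular $y=-1$ on $(\tau,\tau+1-1/\kappa)$. Letting $t\uparrow\tau+1-1/\kappa$ in (\ref{A}), we see that $u$ takes the value $-1$ in $[\tau-1/\kappa,\tau]$. Since $\dot u\le\kappa$ and $u(\tau)=0$, this happens at $t'=\tau-1/\kappa$, and $\dot u=\kappa$ on $(t',\tau)$.
\end{IEEEproof}

\begin{lemma}\label{lem:M}
In setting (M), let $u$ be admissible on $[T-8,T]$ with $u(T)=1$. Then $\beta=1$, and (R1), (R2) hold with $u(t')=1$.
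\end{lemma}

\begin{IEEEproof}
The numerical inequalities below use only $1.532<\kappa<1.533$.

\emph{Step 1: the sign pattern.} We start with an observation. Let $\tau\in[T-5,T]$ be a zero of $u$, let $|u(s)|\ge0.8$ for some $s\in[\tau-1,\tau]$, and let $\tau'$ be the first zero after $s$. Then
\begin{equation}\label{sign}
u(s)\,u\ge0\ \text{ on }[\tau'-1,\tau'],\qquad u=0\ \text{ on }[\tau',\tau].
\end{equation}
Indeed, the Lipschitz bound gives $u\neq0$ on $(s-\frac12,s+\frac12)$. This proves the first claim and also $\tau-\tau'\le\frac12$. Suppose that $u(s)<0$, the other case being symmetric, and let $P=\max_{[\tau',\tau]}u\ge0$. By (\ref{A}), $y\le P$ on $(\tau',\tau)$. Thus $0=u(\tau)\ge P-\kappa P/2$, so $P=0$. Then $u$ is nondecreasing on $[\tau',\tau]$ and vanishes at both ends, which proves (\ref{sign}).

Now let $\tau\in[T-1,T)$ be the last zero of $u$. Since $0.91\kappa-0.91^2/(2\lambda)<1$, Lemma~\ref{lem:MY} with $b=\lambda$ yields $s\in[\tau-1,\tau]$ with $u(s)<-0.91$. There is a zero in $[s-3,s)$. Otherwise (\ref{A}) would give $u<-0.91$ on $[s-2,s]$, and then $u(s-1)<-0.91(1+\kappa)<-\lambda$.

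Let $(t_0,t_1)$ be the component of $\{u<0\}$ containing $s$. Then $t_0\ge T-5$ and $t_1-t_0>1$, and (\ref{sign}) gives $u\ge0$ on $[t_1,T]$. Since $0.8\kappa-0.32<0.91$, Lemma~\ref{lem:MY} for $-u$ on $[t_0,s]$, with $b=1$, shows that $u>0.8$ somewhere in $[t_0-1,t_0]$. By (\ref{sign}), $u\ge0$ on $[t_0-1,t_0]$.

Shift time so that $t_0=0$. Put $p=-u$ on $[0,t_1]$ and $p=0$ elsewhere, so that $u^-=p$ on $[-1,T]$. Let $H=\max p$. Lemma~\ref{lem:MY} at the zero $t_1$, with $b=h=H$, gives $1\le\lambda H$. Hence $H>0.968$.

\emph{Step 2: the shape of $p$.} Put $Y_\beta(t)=\min\{1,\kappa(\beta-t)^+\}$. Since $u(-s)\le\min\{1,\kappa s\}$ for $s\in[0,1]$, relations (\ref{B1}) and (\ref{B2}) give
\begin{equation}\label{shape}
0\le y\le Y_\beta\ \text{ on }(0,\beta),\qquad y\le0\ \text{ on }(\beta,t_1).
\end{equation}
So $p$ is nondecreasing before $\beta$ and nonincreasing after $\beta$, and $H=p(\beta)\le\kappa\int_0^\beta Y_\beta$. The last quantity equals $\kappa\beta-1/2$ if $\kappa\beta\ge1$, and is at most $1/2$ otherwise. Therefore
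$$\beta>0.957,\qquad \delta:=1-\beta<0.043 .$$

Let $S=t_1+1$. Define $q=-y$ on $(\beta,t_1)$ and $q(t)=\max_{[t-1,t-\beta]}p$ for $t\ge t_1$. Then
\begin{equation}\label{q}
\min_{[t-1,t-\beta]}p\le q(t)\le\max_{[t-1,t-\beta]}p\qquad(t>\beta).
\end{equation}
On $(\beta,t_1)$, the upper bound is (\ref{B2}). The lower bound comes from (\ref{shape}) if $t<1$ and from (\ref{B3}) if $t>1$.

Let $U=u$ on $[0,t_1]$, and continue $U$ to $[0,S]$ by $\dot U=\kappa q$. By (\ref{B2}), and since $q=0$ after $S$,
\begin{equation}\label{US}
1=u(T)\le\kappa\int_{t_1}^Tq\,dt\le U(S).
\end{equation}

\emph{Step 3: $2.86<S<3.4$.} From $p(t)\le\kappa t^+$ and (\ref{q}) we get $q(t)\le\kappa(t-\beta)$. With (\ref{shape}), this gives $|\dot p(t)|\le\kappa^2|t-\beta|$ for a.e.\ $t\in\RR$. So
$$p(t)\ge H-\kappa^2(t-\beta)^2/2 ,$$
and in particular $t_1\ge\beta+\sqrt{2H}/\kappa>1.86$.

Let $m=(1+3\beta)/2\in(1.9,2]$. By (\ref{q}), $q(t)\ge H-\kappa^2(|t-m|+\delta/2)^2/2$. If $t_1\ge2.4$, then
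$$H=\kappa\int_\beta^{t_1}q\,dt\ge\kappa\int_{m-0.4}^{m+0.4}q\,dt\ge0.8\kappa H-\frac{(0.422\,\kappa)^3}3>H+0.21-0.1,$$
which is absurd. Hence $t_1<2.4$.

\emph{Step 4: comparison with the linear system.} Put $e(t)=q(t)-p(t-1)$. Formula (\ref{voc}) gives $U(S)=I_1+I_2$, where
$$I_1=-\kappa\int_0^\beta E(S-t)y(t)\,dt,\qquad I_2=\kappa\int_\beta^SE(S-t)e(t)\,dt .$$

For $t\in(0,1)$ we have $S-t\in(1.86,3.4)$, so $E(S-t)<0$. Apply (\ref{voc}) to the function $t\mapsto E(t+1+1/\kappa)$ on $[0,S]$. It vanishes at $0$, has derivative $-\kappa Y_1$ on $(0,1)$, and solves the linear delay equation afterwards. By Proposition~\ref{prop:E}(a),
$$\kappa\int_0^1|E(S-t)|\,Y_1(t)\,dt=E(S+1+1/\kappa)\le\rho(\kappa_c)=1 .$$
The function $Y_1-Y_\beta$ is nonnegative and has integral $\delta$ over $(0,1)$. It vanishes on $(0,0.3)$ because $\beta-1/\kappa>0.3$. For $t\in(0.3,1)$ we have $S-t\in(1.86,3.1)$. So Proposition~\ref{prop:E}(b) gives
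\begin{equation}\label{I1}
I_1\le1-0.317\,\kappa\delta-\kappa\int_0^\beta|E(S-t)|\,(Y_\beta-y)\,dt .
\end{equation}

In $I_2$, the factor $E(S-t)$ is negative only for $t<t_1-1/\kappa<1.75<2\beta$. For such $t$, the function $p$ is nondecreasing on $[t-1,t-\beta]$, so $e(t)\ge0$ by (\ref{q}). Thus the integrand is at most $E^+(S-t)e^+(t)$ on all of $(\beta,S)$. By (\ref{shape}), $\dot p(s)\le\kappa^2(1-s)^+$, and then (\ref{q}) gives $e^+(t)\le\delta\kappa^2(2-t)^+$. Since $E^+$ is nonincreasing on $[0,3.6]$ and $S>2.86$,
\begin{equation}\label{I2}
I_2\le\kappa^3\delta\int_0^{2-\beta}s\,E^+(0.86+s)\,ds=\kappa\delta\Big(0.0098\,\kappa^2+0.07\,\kappa+\frac16\Big)\le0.298\,\kappa\delta .
\end{equation}

\emph{Step 5: the equality case.} Inequalities (\ref{US}), (\ref{I1}) and (\ref{I2}) force $\beta=1$, $y=Y_1$ on $(0,1)$, and equality throughout (\ref{US}). Now $q(t)=p(t-1)>0$ on $(t_1,S)$. So $T\ge S$ and $\dot u=\kappa q$ on $(t_1,T)$. Hence $u>0$ on $(t_1,T]$, and (\ref{Z}) gives $T=t_1+1$. This is (R1).

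Finally $y=1$ on $(0,1-1/\kappa)$. The last paragraph of the proof of Lemma~\ref{lem:G}, with signs reversed and $\dot u\ge-\kappa$, gives (R2) with $t'=t_0-1/\kappa$ and $u(t')=1$.
\end{IEEEproof}

Put $|\sigma|_*=\max\{\sigma,-\sigma/\lambda\}$. The two lemmas yield a strict contraction.

\begin{theorem}\label{thm:contr}
Assume that $\varepsilon>0$, or that $\kappa<3/2$ in setting (G), or that $\beta<1$ in setting (M). There is $\nu\in[\frac12,1)$, depending only on the parameters of the setting, such that every $u$ admissible on $[T-20,T]$ satisfies $|u(T)|_*\le\nu$.
\end{theorem}

\begin{IEEEproof}
The admissible functions form a compact subset of $C[T-20,T]$. Indeed, they are equi-Lipschitz, and uniform convergence of $u$ implies weak-$*$ convergence of $y$. The relations bound $y(t)$ by quantities continuous in $(u,t)$, and the condition in (\ref{B3}) is open, so they pass to the limit. It therefore suffices to prove $|u(T)|_*<1$.

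Suppose that, at some point of $[T-3,T]$, we have $|u|=1$ in setting (G) or $u=1$ in setting (M). Lemma~\ref{lem:G} or \ref{lem:M} gives $\kappa=3/2$ or $\beta=1$, so $\varepsilon>0$. It also gives a time $t'\ge T-9$ as in (R2). Letting $t\downarrow t'$ in (\ref{A}), we find $t''\in[t'-1,t'-\varepsilon]$ with $u(t'')=u(t')$. The same lemma applies at $t'$ and at $t''$. By (R1), $u(t'-1)=0$ and $u\ne0$ on $(t''-1,t'']$. This is a contradiction, because $t'-1\in(t''-1,t'']$.

It remains to exclude $u(T)=-\lambda$ in setting (M). We have just shown that $u\le b$ on $[T-3,T]$ for some $b\in(0,1)$. Then (\ref{Z}) and Lemma~\ref{lem:MY} for $-u$, with $h=b$, would give $\lambda\le\lambda b$, which is false.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Existence and uniqueness.} Fix $T>0$ and the initial data $(\phi_0,u_0)$. For $u\in C[0,T]$ with $|u(t)|\le R_0e^{\kappa t}$, let $y$ be the output of (\ref{open}) and put $(\Gamma u)(t)=u_0-\kappa\int_0^ty$. The maximum principle gives $|y(t)|\le R_0e^{\kappa t}$, so $\Gamma$ maps this closed set into itself. If $0<A\le F\le B$ on $[-R_0e^{\kappa T},R_0e^{\kappa T}]$, then (\ref{rect}) gives
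$$|\Gamma u-\Gamma\hat u|(t)\le\frac{\kappa B}A\int_0^t|u-\hat u|\,ds .$$
So an iterate of $\Gamma$ is a contraction, and a solution exists. The same estimate and Gronwall's lemma give uniqueness. Thus assertion 1) holds for every gain, and
\begin{equation}\label{growth}
\max\{|u(t)|,|y(t)|,\|\phi(\cdot,t)\|_{L^\infty}\}\le R_0e^{\kappa t}.
\end{equation}

\emph{Decay in cases (i) and (ii).} We may decrease $a$. In case (i) we thereby arrange $\kappa\in[1,3/2]$, with $\kappa<3/2$ if the inequality on $k_I$ is strict. In case (ii) we arrange $\kappa=\kappa_c$, and then $\beta=1/F(0)<1$ if the inequality is strict. Changing $(\phi,u)$ into $(-\phi,-u)$ if necessary, we assume in case (ii) that $F$ is nondecreasing.

We use an argument of Razumikhin type. For $t\ge21$ put $V(t)=\max_{[t-21,t]}|u|_*$. If $V(t)>0$, Lemma~\ref{lem:win} and (\ref{growth}) show that $u/V(t)$ is admissible on $[t-20,t]$ for some $\varepsilon>0$. So $|u(t)|_*<V(t)$ by Theorem~\ref{thm:contr}. Hence the maximum of $|u|_*$ over any interval $[0,T]$ is attained in $[0,21]$, and $|u|_*\le e^{21\kappa}R_0$ for all time.

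It follows that $|\phi|\le\lambda e^{21\kappa}R$. So a single $\varepsilon>0$ serves for all times and all data with $R_0\le R$. If the inequality on $k_I$ is strict, we take $\varepsilon=0$ instead, which serves for all $R$. Theorem~\ref{thm:contr} gives $|u(t)|_*\le\nu V(t)$ for $t\ge21$, and by induction
$$|u(t)|_*\le\nu^{\lfloor t/21\rfloor}e^{21\kappa}R_0 .$$
With (\ref{win}) and (\ref{growth}), this proves assertion 2).

\emph{Decay in case (iii).} Take $a=\tF(\psi_\infty)$, so that $F(0)=1$ and $\kappa<\pi/2$. Choose $\omega>0$ with $E(t)=O(e^{-2\omega t})$, and then $\eta\in(0,\frac12)$ with
$$\kappa^2\eta\,e^{4\omega}\int_0^\infty|E(t)|e^{\omega t}dt\le\frac12 .$$
Modify $F$ outside a neighborhood of $0$ so that $|1/F-1|\le\eta$ everywhere. By (\ref{win}), $y(t)\in u([t-1-\eta,t-1+\eta])$ for $t>2$. Hence, for $t>4$,
$$|\dot u(t)+\kappa u(t-1)|\le\kappa\eta\sup_{[t-2,t]}|\dot u|\le\kappa^2\eta\max_{[t-4,t]}|u| .$$
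By (\ref{voc}) and (\ref{growth}), the function $N(t)=\max_{s\le t}e^{\omega s}|u(s)|$ satisfies $N\le CR_0+N/2$. This proves assertion 2) for the modified flux. For small $R$ the solution stays where $F$ is unchanged, so it solves the original problem.

\emph{Smoothing.} In all three cases we now have $\gamma:=1/F\le2$. Fix $r_0\in(0,1]$ with $\kappa r_0\max_{[-1,1]}|\gamma'|\le1/2$. By assertion 2), there is $T_1$, common to all data with $R_0\le R$, such that $|u|,|y|\le r_0$ after $T_1$. For $x\in[0,1]$, the map $s\mapsto s+x\gamma(u(s))$ then has derivative in $[\frac12,\frac32]$ on $[T_1,\infty)$. Its inverse $s(x,t)$ is defined and Lipschitz for $t\ge T_1+2$.

The Lipschitz function $\hat\phi(x,t)=u(s(x,t))$ is constant along the lines $t=s+x\gamma(u(s))$. It therefore satisfies the conservation law a.e., and so is an entropy solution with input $u$. By (\ref{cone}), $\phi=\hat\phi$ for $t\ge T_1+4$.

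Thus $y$ is continuous and $u$ is $C^1$ after $T_1+4$. By the implicit function theorem, $\phi$ is $C^1$ after $T_1+6$. Then $u$ is $C^2$ after $T_1+6$, and $\phi$ is $C^2$ after $T_1+8$. We have
$$\phi_t=\frac{\dot u(s)}{1+x\gamma'(u(s))\dot u(s)},\qquad\phi_x=-\gamma(\phi)\phi_t,\qquad|\ddot u(t)|\le2\kappa\max_{[t-2,t]}|\dot u| .$$
One more differentiation gives $|\phi_{xx}|\le C(|\dot u(s)|+|\ddot u(s)|)$. So $\|\phi(\cdot,t)\|_{C^2}\le C\max_{[t-6,t]}|u|$ for $t\ge T_1+8$, with $C$ independent of $R$. This proves assertion 3). \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary~\ref{cor}.} Choose $a$ below the stated minimum so that $\kappa\in[1,3/2)$. Modify $F$ outside $[-5R/2,5R/2]$ so that $F\ge1$. By Theorem~\ref{thm:main}(i) and the maximum principle, it suffices to prove $|u|\le5R/2$ for the modified system.

Suppose that $|u|$ first reaches a level $P>5R/2$ at time $T$, say with $u(T)=P$. Then $|\dot u|\le\kappa P$ on $(0,T)$. If $u>0$ on $[0,T]$, then $y\ge-R$ before time $1$ and $y\ge0$ afterwards. This gives $P\le(1+\kappa)R$, which is false.

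So $u$ has a last zero $\tau<T$, and $u^-\le\min\{P,\kappa P\tau\}$ on $[0,T]$. If $\kappa P\tau<R$, then $y\ge-R$ before time $\tau+1$ and $y\ge0$ afterwards, so $P\le\kappa R$. If $\kappa P\tau\ge R$, then $-y(t)\le\min\{P,\kappa P(\tau+1-t)^+\}$ on $(\tau,T)$, by the maximum principle for $t<1$ and by (\ref{A}) for $t>1$. So $P\le(\kappa-\frac12)P$. Both conclusions are false. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:sharp}}

We take a flux that is linear up to a threshold and very steep beyond it. Each time the input crosses the threshold, a fast front fills the domain with values just past the threshold, and the step response starts again.

Increasing $a$, we may assume $\kappa\in(3/2,\pi/2)$ in the general case and $\kappa\in(\kappa_c,1.533]$ in the monotone case. Let $F_0$ be smooth and nondecreasing, equal to $1$ on $(-\infty,1]$ and to a constant $B$ near $+\infty$. Put $f_0(\sigma)=\int_0^\sigma F_0$. In the general case take $F(\sigma)=F_0(|\sigma|)$ and $J=[-1,1]$. In the monotone case take $F=F_0$ and $J=(-\infty,1]$. Then $f(\sigma)=\sigma$ on $J$, and assertion 1) holds.

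Let $\Sigma_\pm$ be the set of states with $u=\pm1$ and $1\le\pm\phi\le1+\eta$. We choose $\eta$ and $F_0$ so that a solution starting in $\Sigma_+$ has $y\ge1$ on $(0,1)$ and, at some time greater than $1$, enters $\Sigma_-$ in the general case and $\Sigma_+$ in the monotone case. Since $f$ is odd in the general case, assertion 2) follows by iteration.

\emph{Step 1: the linear phase.} Let $v(t)=E(t+1)$. There is $t^*\in(1,4)$ such that $v$ lies in the interior of $J$ on $(0,t^*)$ and leaves $J$ at $t^*$, with $v(t^*)v(t^*-1)<0$. In the general case $v(t^*)=-1$, because $1/2-\kappa<-1$. In the monotone case $v(t^*)=1$, by Proposition~\ref{prop:E} and $\rho(\kappa)>1$.

Start in $\Sigma_+$, with $\kappa(1+\eta)<2$. By the maximum principle, $y\ge1/2$ for small times, so $u$ enters $J$. Let $t_1$ be the supremum of the times up to which $u$ stays in $J$. Before $t_1$, the function $\ell(x,t)=u(t-x)$, with $u=1$ at negative times, is an entropy solution. By (\ref{rect}), $\ell\le\phi\le1+\eta$. By (\ref{cone}), $\phi=\ell$ for $t>x$. Hence $t_1>1$, with $1\le y\le1+\eta$ on $(0,1)$ and $y(t)=u(t-1)$ on $(1,t_1)$.

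By (\ref{voc}), $|u-v|\le C\eta$ on $[0,\min\{t_1,5\}]$, where $C$ depends only on $\kappa$. So $t_1\to t^*$ as $\eta\to0$, uniformly in $F_0$ and in the initial state. We can therefore fix $\eta,c,\theta\in(0,1)$, depending only on $\kappa$, such that $2\kappa\theta\le\eta$ and
\begin{equation}\label{exit}
u(t_1)=v(t^*),\qquad|u|\le2\ \text{ on }[0,t_1],\qquad v(t^*)\,u(t-1)\le-c\ \text{ on }[t_1,t_1+\theta].
\end{equation}
We then fix $F_0$ so steep that
\begin{equation}\label{steep}
\theta\,\big(f_0(1+c\theta/2)-1\big)>8 .
\end{equation}

In the general case we now change the signs of $\phi$ and $u$, so that $u(t_1)=1$ in both cases. Comparing $\phi$ by (\ref{cone}) with the linear solution whose input is frozen after $t_1$, we get $y(t)=u(t-1)$ up to time $t_1+1/B$. So $u>1$ just after $t_1$. Let $t_2\in(t_1,\infty]$ be the first time at which $u$ returns to $1$.

\emph{Step 2: the solution before $t_2$.} The function $g=f_0^{-1}$ is concave, with $1/B\le g'\le1$. Put $g_*(d)=\sup_w(g(w)-dw)$. We use the following known fact. If $W_0$ is Lipschitz on $\RR$ and $W_0'$ has bounded variation, then the Hopf--Lax formula
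\begin{equation}\label{HL}
W(x,t)=\max_{1/B\le d\le1}\{W_0(t-xd)-xg_*(d)\}
\end{equation}
gives the viscosity solution of $W_x+g(W_t)=0$, $W(0,\cdot)=W_0$ \cite{BE}, and $w=W_t$ is the entropy solution of $w_x+g(w)_t=0$, $w(0,\cdot)=W_0'$ \cite{KR}. The Kru\v zkov inequalities for $w$ are exactly those for $g(w)$ as a solution of $\phi_t+f_0(\phi)_x=0$.

Fix $\bar t\in(t_1,t_2)$ and extend $u|_{[0,\bar t]}$ continuously to $\RR$ by constants. Let $W$, $W^1$, $W^2$ be given by (\ref{HL}) with the respective data
$$\int_{t_1}^tf_0(u)\,ds,\qquad\int_{t_1}^tf_0(\min\{u,1\})\,ds,\qquad\int_{t_1}^tf_0(\max\{u,1\})\,ds .$$
Their values for $t\le\bar t$ do not depend on $\bar t$. Since $f=f_0$ on the range of $u$, (\ref{cone}) gives $\phi=g(W_t)$ for $x<t<\bar t$. The solutions $\phi^i=g(W^i_t)$ satisfy
$$\phi^1(x,t)=\min\{u(t-x),1\},\qquad1\le\phi^2\le\max_{[0,\bar t]}u .$$
The first datum is the maximum of the other two, because $u\le1$ before $t_1$ and $u\ge1$ after $t_1$. By (\ref{HL}), $W=\max\{W^1,W^2\}$. The difference $D=W^2-W^1$ satisfies
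$$D_t=f_0(\phi^2)-f_0(\phi^1)\ge0,\qquad D_x=\phi^1-\phi^2\le0 .$$
Let $t_f=\inf\{t\in[t_1,t_2):D(1,t)>0\}$, with $t_f=t_2$ if this set is empty. We obtain
\begin{equation}\label{dich}
y(t)=\min\{u(t-1),1\}\ \text{ on }(t_1,t_f),\qquad\phi=\phi^2\ge1\ \text{ on }[0,1]\times(t_f,t_2).
\end{equation}

\emph{Step 3: the return.} By (\ref{exit}) and (\ref{dich}), $c\le\dot u\le2\kappa$ on $(t_1,\min\{t_f,t_1+\theta\})$. In particular $u\le1+\eta$ there. If $t_f>t_1+\theta$, take $\bar t=t_1+\theta$. Then $|D_x|\le4$, and (\ref{steep}) gives
$$D(1,\bar t)\ge\int_{t_1}^{\bar t}(f_0(u)-1)\,ds-4\ge\frac\theta2\big(f_0(1+c\theta/2)-1\big)-4>0,$$
contrary to the definition of $t_f$. So $t_f\le t_1+\theta$. Since $u$ increases on $[t_1,t_f]$, we also have $t_f<t_2$.

By (\ref{dich}), $\dot u\le-\kappa$ on $(t_f,t_2)$. Hence $t_2$ is finite and $u\le1+\eta$ on $[0,t_2]$. At time $t_2$ we have $u=1$, $\phi\ge1$ by (\ref{dich}), and $\phi\le1+\eta$ by (\ref{win}). Undoing the change of sign gives the required return. \hfill$\Box$

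\section{Numerical example}\label{sec:num}

The example simulated in \cite{TAX} has $\tF(\psi)=\psi^2+3$, $L=50$ and $\psi_\infty=0.4$, so that $r=3.16$ and $a=3$. The available guarantees are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Result & Bound on $k_I$ & Initial data\\
\hline
Trinh, Andrieu and Xu \cite{TAX} & $\simeq0.021$ & compatible, small in $H^2$\\
Coron and Hayat \cite{CH} & $\simeq0.099$ & compatible, small in $H^2$\\
Theorem~\ref{thm:main}(iii) & $\simeq0.099$ & small in $L^\infty$\\
Theorem~\ref{thm:main}(i) & $0.09$ & arbitrary in $L^\infty$\\
\hline
\end{tabular}
\end{center}
The last line holds for all set-points and disturbances, and it covers the gain $k_I=0.05$ used in that simulation. At $\psi_\infty=0$ the linearized loop is unstable for $k_I>3\pi/100\simeq0.094$. So, for this plant, our global bound is within $5\%$ of the largest gain for which the linearization is stable at every set-point.

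\section{Conclusions}\label{sec:conc}

An integral controller regulates a scalar conservation law with speed at least $a$ from every bounded initial state when $k_IL/a\le3/2$, and when $k_IL/a\le\kappa_c$ if the flux is convex or concave. The convergence is exponential, and the solution becomes classical in finite time. Neither constant can be increased. In particular the local threshold $\pi/2$ does not guarantee global regulation, even for convex fluxes. We have not determined the exact global threshold of an individual nonlinear flux, nor treated PI controllers or networks.

\appendix[Proof of Proposition~\ref{prop:E}]

Bounding each monomial in (\ref{defE}) for $\kappa\in[1.532,1.533]$ gives
$$E(3.1)<-0.7,\qquad E(3.6)<-0.1,\qquad E(3.7)>0.04 .$$
Let $z_0$ be the first zero of $E$ after $1+1/\kappa$. Then $2+1/\kappa<z_0<3.7$. Since $\dot E(t)=-\kappa E(t-1)$, the function $E$ increases on $[2+1/\kappa,z_0+1]$ and decreases on $[z_0+1,z_0+2]$. As $z_0+1>3.6$ and $E(3.6)<0$, we get $z_0>3.6$. This proves (a).

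On $[1.86,3.1]$, the function $E$ first decreases and then increases. Since $E(1.86)=1-0.86\kappa<-0.317$ and $E(3.1)<-0.7$, (b) follows.

By (a), $\rho(\kappa)=\max_{[4.6,4.7]}E$, which is continuous in $\kappa$. For $t\in[4.6,4.7]$,
$$\partial_\kappa E(t)=-(t-1)+\kappa(t-2)^2-\frac{\kappa^2}2(t-3)^3+\frac{\kappa^3}6(t-4)^4>-3.7+10.35-5.78>0 .$$
So $\rho$ is strictly increasing. For $\kappa=1.533$, direct evaluation gives $\rho\ge E(4.668)>1.0004$. For $\kappa=1.532$, it gives $E(4.668)<0.9986$ and $|\dot E(4.668)|=\kappa|E(3.668)|<0.002$. Since $\ddot E(t)=\kappa^2E(t-2)<0$ on $[4.6,4.7]$, we obtain $\rho(1.532)<0.9986+0.0002<1$. This proves (c). \hfill$\Box$

\end{document}
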